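\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}

\title{Smaller Factors and Smaller Violations for\\ Doubly Constrained Fair $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-clustering of colored points in a general metric space under two simultaneous requirements: 1) \emph{group fairness}, which bounds the share of each color in each cluster, and 2) \emph{diverse center selection}, which bounds the number of centers of each color.

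Funk, Hennes, Hillebrand and Sturm~\cite{FHHS} obtained the approximation factors $4$ for $k$-center, $10.081$ for $k$-median and $325.06$ for $k$-means, each with an additive violation of $2$ in the group fairness constraint. We lower the factor to $8.437$ for $k$-median and to $74.17$ for $k$-means, and at the same time bring the violation strictly below $1$. For $k$-center we keep the factor $4$ and bring the violation below $5/4$. All algorithms are deterministic, run in polynomial time and accept any matroid constraint on the centers. One ingredient is a $(1+2e+\varepsilon)$-approximation for matroid median, where $1+2e<6.437$. This improves the factor $7.081$ of Krishnaswamy, Li and Sandeep~\cite{KLS}.
\end{abstract}

\section{Introduction}
A clustering of people makes two decisions: who is grouped with whom, and who represents each group. Either decision can put a protected group at a disadvantage, and the $k$-center, $k$-median and $k$-means objectives guard against neither. The literature on demographic fairness models protected groups as colors and has one constraint for each decision.

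\paragraph{Group fairness}
This constraint prescribes an interval for the share of every color in every cluster. It goes back to Chierichetti, Kumar, Lattanzi and Vassilvitskii~\cite{CKLV}. For arbitrary intervals, the known constant-factor algorithms allow a cluster to miss its bounds by a few points~\cite{Bercea,Bera}.

\paragraph{Diverse center selection}
This constraint prescribes an interval for the number of centers of every color. It can be expressed by a matroid, which gives the factor $3$ for $k$-center~\cite{CLLW,JNN} and $7.081$ for $k$-median~\cite{TOG,KLS}.

\paragraph{Doubly constrained fair clustering}
Dickerson et al.~\cite{DEMZ} proposed imposing both constraints and gave an $8$-approximation for $k$-center. Every center must serve at least one point, since otherwise a quota could be filled with centers that represent nobody. Funk, Hennes, Hillebrand and Sturm~\cite{FHHS} turn a $\gamma$-approximation for diverse center selection into a doubly constrained solution with violation $2$. Their factors are $\gamma+1$ for $k$-center, $\gamma+3$ for $k$-median and $(\sqrt{1+(\sqrt\gamma+1)^2}+1)^2$ for $k$-means. To our knowledge, these give the best polynomial-time guarantees so far.

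\paragraph{Our contributions}
We improve both this reduction and the subroutine it calls.
\begin{itemize}
\item For $k$-median and $k$-means, our reduction has the factors $\gamma+2$ and $(\sqrt\gamma+2)^2$, and its violation is less than $1$.
\item We approximate matroid median within $6.437$ and matroid means within $43.721$. The resulting factors for the doubly constrained problems are $8.437$ and $74.17$.
\item For $k$-center we do not lower the factor $4$, but we attain it with violation less than $5/4$. The violation is less than $1$ for two colors, for one-sided bounds, or if we accept the factor $5$.
\end{itemize}

\paragraph{Techniques}
We keep the four steps of~\cite{FHHS}: choose diverse centers, compute a fair fractional assignment, reroute it to the centers, and round it with a flow. Three of the steps change.

The first change is in the rerouting. Flow rounding perturbs both the color counts and the size of a cluster, and the violation $2$ is the sum of these two errors. In the $k$-median rerouting of~\cite{FHHS}, each center receives from every fractional cluster as much mass as it contributed. We make this exchange for \emph{every} point, and each point passes what it receives to its nearest center. The new clusters are fair and have exactly the sizes of the nearest-center clusters. These sizes are positive integers, so no center is idle and the second error disappears. The loss in cost is the same as in the reduction of Bera et al.~\cite{Bera}, which does not keep the centers active.

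The second change concerns $k$-center, where the factor $4$ leaves us with fractional sizes. We add one node per cluster to the flow network. It prevents the most harmful combination of the two errors.

The third change is the choice of centers. We use a construction that Bajpai, Chakrabarty, Chekuri and Negahbani~\cite{BCCN} developed for priority matroid center with outliers. It sorts balls into geometric radius classes, filters each class greedily, and packs disjoint paths through the remaining balls. We apply it to the balls of \emph{all} radii around every client at once. The connection cost is then bounded by a linear function of the path packing, which weighted matroid intersection minimizes. The classes are shifted at random, as in~\cite{CCFM,KLS}. The analysis of~\cite{KLS} rounds up every step on the way from a client to its center and gives $(3\tau-1)/\ln\tau$ for classes of ratio $\tau$. Here the first step is paid at its true length, which gives $1+2\tau/\ln\tau$.

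\subsection{Problem definition}
The input contains a finite metric space $(P,d)$, an integer $k\ge1$, and a partition of $P$ into color classes $P_h$, $h\in H$. All input numbers are rational. A \emph{clustering} consists of centers $\C\subseteq P$ and a map $\varphi\colon P\to\C$. The cluster of $i\in\C$ is $\varphi^{-1}(i)$, and $i$ is \emph{active} if this set is nonempty. As in~\cite{FHHS}, a center need not belong to its own cluster.

A \emph{fractional assignment} is a matrix $x\in\mathbb R_{\ge0}^{P\times P}$ with $\sum_i x_{ij}=1$ for all $j$. The entry $x_{ij}$ is the part of $j$ assigned to $i$. We put
\[
\rad(x)=\max\{d(i,j): x_{ij}>0\},\qquad \cost_q(x)=\sum_{i,j}x_{ij}\,d(i,j)^q,
\]
and identify a map $\varphi$ with its $0/1$ matrix. The objectives of $k$-center, $k$-median and $k$-means are $\rad$, $\cost_1$ and $\cost_2$.

\begin{definition}[Group fairness, GF]
Let $0\le\ell_h\le u_h\le1$ for $h\in H$. The \emph{violation} of a clustering is the least real $\rho\ge0$ such that every cluster $X$ and every color $h$ satisfy
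\[
\ell_h|X|-\rho\le|X\cap P_h|\le u_h|X|+\rho .
\]
\end{definition}

Violation less than $1$ means that $\lfloor\ell_h|X|\rfloor\le|X\cap P_h|\le\lceil u_h|X|\rceil$. In~\cite{FHHS} the parameter $\rho$ is an integer. On that scale, violation less than $1$ counts as $1$, while $5/4$ still counts as $2$.

\begin{definition}[Diverse center selection, DS]
Let $L_h\le U_h$ be nonnegative integers for $h\in H$. A set $\C$ is \emph{diverse} if $|\C|\le k$ and $L_h\le|\C\cap P_h|\le U_h$ for all $h$.
\end{definition}

We assume that some clustering has diverse centers and violation $0$, and write $\OPT$ for the least objective value of such a clustering. We allow it to have inactive centers, which can only decrease $\OPT$. By an \emph{$\alpha$-approximation for the doubly constrained problem} we mean a clustering of value at most $\alpha\OPT$ whose centers are diverse and all active. Its violation is stated separately. The \emph{DS problem} is the problem without the GF constraint.

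\subsection{Our results}
We begin with $k$-center, where the gain lies in the violation.

\begin{theorem}\label{thm:center}
Given a $\gamma$-approximate solution of DS $k$-center, one can compute in polynomial time each of the following for doubly constrained fair $k$-center:
\begin{enumerate}
\item[(a)] a $(\gamma+1)$-approximation with violation less than $5/4$. The violation is less than $1$ if $|H|=2$, if all $\ell_h=0$, or if all $u_h=1$;
\item[(b)] a $(\gamma+2)$-approximation with violation less than $1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:center}
Doubly constrained fair $k$-center has a polynomial-time $4$-approximation with violation less than $5/4$, and a polynomial-time $5$-approximation with violation less than $1$.
\end{corollary}

Our main result concerns the two sum objectives. Its first part is the reduction.

\begin{theorem}\label{thm:reduction}
Given a $\gamma$-approximate solution of the corresponding DS problem, one can compute in polynomial time
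\begin{itemize}
\item a $(\gamma+2)$-approximation for doubly constrained fair $k$-median,
\item a $(\sqrt\gamma+2)^2$-approximation for doubly constrained fair $k$-means,
\end{itemize}
in both cases with violation less than $1$.
\end{theorem}

The second part supplies a smaller $\gamma$. In \emph{matroid median} ($q=1$) and \emph{matroid means} ($q=2$), we are given facilities $F$ and clients $J$ in a metric space, and an independence oracle for a matroid $\M$ of positive rank on $F$. We seek an independent set $S$ that minimizes $\sum_{j\in J}d(j,S)^q$.

\begin{theorem}\label{thm:matroid}
For every fixed rational $\tau>1$, matroid median and matroid means have deterministic polynomial-time approximation algorithms with the respective factors
\[
\gamma_1(\tau)=1+\frac{2\tau}{\ln\tau},\qquad
\gamma_2(\tau)=1+\frac{4\tau}{\ln\tau}+\frac{2\tau^2(\tau+1)}{(\tau-1)\ln\tau}.
\]
Both factors hold relative to the natural LP relaxation.
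\end{theorem}

We have $\gamma_1(2.7)<6.437$ and $\gamma_2(2.6)<43.721$, and $\gamma_1(\tau)\to1+2e$ as $\tau\to e$.

\begin{corollary}[Main result]\label{cor:main}
There are deterministic polynomial-time algorithms that compute
\begin{itemize}
\item an $8.437$-approximation for doubly constrained fair $k$-median,
\item a $74.17$-approximation for doubly constrained fair $k$-means,
\end{itemize}
in both cases with violation less than $1$.
\end{corollary}

Theorems~\ref{thm:center} and~\ref{thm:reduction} never alter the given centers, so they hold for any constraint on the center set. Both corollaries hold if ``diverse'' is replaced by ``a basis of a given matroid''.

\subsection{Related work}
For group fairness alone, flow-based rounding appears in the work of Bercea et al.~\cite{Bercea} and Ahmadian et al.~\cite{AEKM}. Bera et al.~\cite{Bera} also treat overlapping groups. Cheng, Mo, Song and Ding~\cite{CMSD} recently turned a $\gamma$-approximation for Euclidean $k$-means into a $(2\gamma+1+\varepsilon)$-approximation for its fair version, with violation $2$ for disjoint groups. Their centers may lie anywhere in the space and are subject to no quotas.

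For diverse center selection, Thejaswi~\cite{Thejaswi} showed that it is NP-hard to beat the factor $3$ for $k$-center. This lower bound applies to our problem, by taking $\ell_h=0$ and $u_h=1$. Hotegni, Mahabadi and Vakilian~\cite{HMV} gave constant factors for the sum objectives with general ranges $[L_h,U_h]$.

For matroid median, Swamy's factor $8$~\cite{Swamy} was improved to $7.081$ in~\cite{KLS}, and we know of no later improvement. The factor $6.387$ of Gupta, Moseley and Zhou~\cite{GMZ} concerns a constant number of side constraints, such as a knapsack. The recent factors $2+\varepsilon$ (see~\cite{BGH}) and $1+2/e+\varepsilon$~\cite{OAI} are for $k$-median with a cardinality constraint. For matroid means, \cite{FHHS} uses the factor $256$, or $64$ for Euclidean distances. The factor $53.002$ in~\cite{KLS} is stated for $k$-means with outliers. Even if it is carried over to matroids, the reduction of~\cite{FHHS} gives only about $87.2$.

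Table~\ref{tab} compares the polynomial-time results for the doubly constrained problem. In FPT time, a $(4+\varepsilon)$-approximation with violation $1$ is known for $k$-median; see the account in~\cite{FHHS}.

\begin{table}[ht]
\centering
\caption{Polynomial-time constant-factor algorithms for doubly constrained fair clustering.}\label{tab}
\smallskip
\begin{tabular}{llcc}
\toprule
Objective & Reference & Factor & Violation\\
\midrule
$k$-center & Dickerson et al.~\cite{DEMZ} & $8$ & $\le3$\\
 & Funk et al.~\cite{FHHS} & $4$ & $\le2$\\
 & \textbf{Corollary~\ref{cor:center}} & $4$ & $\mathbf{<5/4}$\\
 & \textbf{Corollary~\ref{cor:center}} & $5$ & $\mathbf{<1}$\\
\midrule
$k$-median & Funk et al.~\cite{FHHS} & $10.081$ & $\le2$\\
 & \textbf{Corollary~\ref{cor:main}} & $\mathbf{8.437}$ & $\mathbf{<1}$\\
\midrule
$k$-means & Funk et al.~\cite{FHHS} & $325.06$ & $\le2$\\
 & Funk et al.~\cite{FHHS}, Euclidean only & $101.11$ & $\le2$\\
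 & \textbf{Corollary~\ref{cor:main}} & $\mathbf{74.17}$ & $\mathbf{<1}$\\
\bottomrule
\end{tabular}
\end{table}

\section{A $4$-approximation for $k$-center with violation below $5/4$}\label{sec:center}
The algorithm has four steps, one per subsection. The last two are stated generally enough to be reused in Section~\ref{sec:sum}.
\begin{enumerate}
\item Choose a diverse set $\C$.
\item Compute a fair fractional assignment $x$.
\item Reroute $x$ to a fair fractional assignment $x'$ that uses only $\C$.
\item Round $x'$ to a map $\varphi\colon P\to\C$.
\end{enumerate}
Proofs that are not given here are in Appendix~\ref{app:center}.

\subsection{Center diversity}
We use a known matroid description of range constraints (see El Halabi et al.~\cite{EMNTT}).

\begin{lemma}\label{lem:ds}
The sets $I\subseteq P$ with $|I\cap P_h|\le U_h$ for all $h$ and $\sum_h\max\{L_h,|I\cap P_h|\}\le k$ are the independent sets of a matroid. Every diverse set is independent, and every basis is diverse.
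\end{lemma}

Adding centers does not increase the distance to the nearest center. So a $\gamma$-approximation under this matroid constraint, extended to a basis, is a $\gamma$-approximation for the DS problem. If some diverse set has exactly $k$ elements, then so does every basis. For $k$-center we can take the $3$-approximation for matroid center of Chen, Li, Liang and Wang~\cite{CLLW}.

Let $\C$ be the centers of a $\gamma$-approximate DS solution. Let $\sigma\colon P\to\C$ send each point to a nearest center, with $\sigma(i)=i$ for $i\in\C$. Dropping the GF constraint cannot increase the optimum, so $R:=\rad(\sigma)\le\gamma\OPT$.

\subsection{Group fairness}
A fractional assignment $x$ is \emph{fair} if
\begin{equation}\label{eq:fair}
\ell_h\sum_{j\in P}x_{ij}\le\sum_{j\in P_h}x_{ij}\le u_h\sum_{j\in P}x_{ij}\qquad\text{for all }i\in P,\ h\in H.
\end{equation}
We place no limit on the number of points that receive mass. Whether a fair $x$ with $\rad(x)\le\lambda$ exists is a linear feasibility problem. By trying all pairwise distances, we find a fair $x$ of minimum radius $\lambda$. An optimal clustering is one of the candidates, so $\lambda\le\OPT$.

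\subsection{Rerouting fractional assignments}
Let $w_p=\sum_l x_{pl}$ be the size of the fractional cluster at $p$. For $j,p,l\in P$ define
\[
\omega(j,p,l)=\frac{x_{pj}\,x_{pl}}{w_p},
\]
with value $0$ if $w_p=0$. One may picture the cluster at $p$ as cut into one slice for each point $l$. That slice has size $x_{pl}$ and the same composition as the whole cluster, and it contains the amount $\omega(j,p,l)$ of $j$. Directly from the definition,
\begin{equation}\label{eq:marg}
\sum_l\omega(j,p,l)=x_{pj},\qquad \sum_j\omega(j,p,l)=x_{pl},\qquad \sum_{j,p}\omega(j,p,l)=1.
\end{equation}
A \emph{rule} $t\colon P\times P\to\C$ chooses a center for each slice and defines
\begin{equation}\label{eq:reroute}
x'_{ij}=\sum_{(p,l):\,t(p,l)=i}\omega(j,p,l),\qquad s_i=\sum_jx'_{ij}.
\end{equation}
We use two rules:
\[
t_{\mathrm{near}}(p,l)=\begin{cases}l&\text{if }l\in\C,\\ \sigma(p)&\text{otherwise,}\end{cases}
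\qquad\qquad t_{\mathrm{size}}(p,l)=\sigma(l).
\]
The first is the rerouting that~\cite{FHHS} uses for $k$-median. The second is the size-preserving rule described in the introduction.

\begin{lemma}\label{lem:reroute}
Let $x$ be fair and $\lambda=\rad(x)$. Under every rule, $x'$ is a fair fractional assignment that sends mass only to $\C$. Moreover:
\begin{enumerate}
\item under $t_{\mathrm{near}}$, we have $s_i\ge1$ for all $i\in\C$, and $\rad(x')\le\lambda+\max\{\lambda,R\}$;
\item under $t_{\mathrm{size}}$, we have $s_i=|\sigma^{-1}(i)|\ge1$ for all $i\in\C$, and $\rad(x')\le2\lambda+R$.
\end{enumerate}
\end{lemma}

\subsection{Final fair assignment}
For $i\in\C$ and $T\subseteq H$, let $v_i(T)=\sum_{h\in T}\sum_{j\in P_h}x'_{ij}$. Let $n_i(T)$ be the number of points with a color in $T$ that the final map $\varphi$ sends to $i$. The networks of~\cite{Bercea,AEKM,FHHS} control these numbers for single colors and for $T=H$. We control one more set per center, the complement of a \emph{guarded set} $G_i\subseteq H$.

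\begin{lemma}\label{lem:flow}
For any sets $G_i\subseteq H$ and any $q\in\{1,2\}$, one can compute in polynomial time a map $\varphi\colon P\to\C$ with $\rad(\varphi)\le\rad(x')$ and $\cost_q(\varphi)\le\cost_q(x')$, such that
\begin{equation}\label{eq:round}
\lfloor v_i(T)\rfloor\le n_i(T)\le\lceil v_i(T)\rceil
\end{equation}
whenever $i\in\C$ and $T$ is a single color, $H\setminus G_i$, or $H$. If all $s_i$ are integers, then $\varphi$ has violation less than $1$.
\end{lemma}

\begin{proof}
We build a network. A source sends exactly one unit to each $j\in P$. If $j\in P_h$ and $x'_{ij}>0$, there is an arc of capacity $1$ and cost $d(i,j)^q$ from $j$ to a node $(i,h)$. That node has one outgoing arc. It leads to a node $i^{\circ}$ if $h\notin G_i$, and to a node $i^{\bullet}$ if $h\in G_i$. There are also arcs from $i^\circ$ to $i^\bullet$ and from $i^\bullet$ to the sink. The arcs leaving $(i,h)$, $i^\circ$ and $i^\bullet$ have cost $0$. Their lower and upper bounds are those of~\eqref{eq:round} for $T=\{h\}$, $T=H\setminus G_i$ and $T=H$, respectively.

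The assignment $x'$ induces a feasible flow of cost $\cost_q(x')$. All bounds are integers, so we can compute an integral minimum-cost flow, and this flow defines $\varphi$.

If $s_i$ is an integer, then $n_i(H)=s_i$. Fairness of $x'$ and~\eqref{eq:round} then give $\lfloor\ell_hs_i\rfloor\le n_i(\{h\})\le\lceil u_hs_i\rceil$.
\end{proof}

If $s_i$ is fractional, a violation of $1$ or more requires a color and the cluster size to be rounded in opposite directions. There are two ways for this to happen. A suitable guarded set renders either one harmless, and the less dangerous of the two causes a violation below $5/4$.

\begin{lemma}[Group fairness for fractional sizes]\label{lem:guard}
Let $x'$ be fair with $s_i\ge1$ for all $i\in\C$. One can choose the sets $G_i$ in polynomial time so that every map satisfying~\eqref{eq:round} has violation less than $5/4$. If $|H|=2$, if all $\ell_h=0$, or if all $u_h=1$, one can achieve violation less than $1$.
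\end{lemma}

Theorem~\ref{thm:center} follows by using $t_{\mathrm{near}}$ for part~(a) and $t_{\mathrm{size}}$ for part~(b).

\section{An algorithm for $k$-median and $k$-means with violation below $1$}\label{sec:sum}
Let $q=1$ for $k$-median and $q=2$ for $k$-means. We go through the same four steps, and most of the work is now in the first. The remaining proofs are in Appendix~\ref{app:sum}.

\subsection{Center diversity}
By Lemma~\ref{lem:ds}, it suffices to solve matroid median or matroid means with $F=J=P$. We describe the algorithm for general $F$ and $J$. The natural relaxation is
\begin{equation}\label{lp}\tag{LP-$\M$}
\begin{aligned}
\text{minimize}\quad&\textstyle\sum_{i\in F,\,j\in J}\xi_{ij}\,d(i,j)^q\\
\text{subject to}\quad&\textstyle\sum_{i\in F}\xi_{ij}=1&&\text{for }j\in J,\\
&0\le\xi_{ij}\le y_i&&\text{for }i\in F,\ j\in J,\\
&y(X)\le\rank_\M(X)&&\text{for }X\subseteq F,
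\end{aligned}
\end{equation}
where $y(X)=\sum_{i\in X}y_i$. The ellipsoid method finds an optimal solution $(\xi,y)$ in polynomial time~\cite{Schrijver}.

\paragraph{Balls and leaders}
Fix $\tau>1$ and an offset $b>0$. For $r>0$, let $\hat r$ be the least number of the form $b\tau^t$, $t\in\mathbb Z$, that is at least $r$. Let $\hat0=0$.

A \emph{ball} is a pair $B=(j,r)$, where $j\in J$ and $r$ is the distance from $j$ to some facility. We also write $B$ for the nonempty set $\{i\in F:d(i,j)\le r\}$. Its \emph{level} is $\hat r$ and its \emph{mass} is $\mu(B)=\min\{1,y(B)\}$.

For each level separately, we scan the balls in order of non-increasing mass. We \emph{select} a ball if it is disjoint from all balls selected before it on that level. Let $\A$ be the set of all selected balls. The \emph{leader} $B^*$ of a ball $B$ is $B$ itself if $B$ is selected. Otherwise it is an earlier selected ball of the same level that meets $B$. In both cases,
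\begin{equation}\label{eq:leader}
B^*\text{ has the level of }B,\qquad B^*\cap B\ne\emptyset,\qquad \mu(B^*)\ge\mu(B).
\end{equation}

\paragraph{Linkages}
The following digraph on $F\cup\A$ is a version of the contact graph of~\cite{BCCN}. It has
\begin{itemize}
\item an arc $(i,A)$ whenever $i\in A$;
\item an arc $(A,A')$ whenever $A\cap A'\neq\emptyset$ and $A$ has a smaller level than $A'$;
\item a loop $(A,A)$ whenever $\mu(A)<1$.
\end{itemize}
The loop at $A$ has $A$ as both head and tail. A set $Z$ of arcs is a \emph{linkage} if
\begin{enumerate}
\item[(L1)] every $A\in\A$ is the head of exactly one arc of $Z$, and
\item[(L2)] every vertex is the tail of at most one arc of $Z$, and the set $S(Z)$ of facilities that are tails in $Z$ is independent in $\M$.
\end{enumerate}
We say that $Z$ \emph{misses} $A$ if it contains the loop at $A$. Define the non-decreasing function
\[
g(r)=r+\frac{2\tau}{\tau-1}\,\hat r .
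\]

\begin{lemma}\label{lem:reach}
If a linkage $Z$ does not miss the leader of the ball $(j,r)$, then $d(j,S(Z))\le g(r)$.
\end{lemma}

\begin{lemma}\label{lem:distribution}
There is a probability distribution on linkages under which each $A\in\A$ is missed with probability exactly $1-\mu(A)$.
\end{lemma}

Together, these lemmas bound the probability that $d(j,S(Z))>g(r)$ by the LP mass that $j$ sends farther than $r$. This holds for all radii $r$ at once, and summing over them bounds the cost.

\begin{lemma}[Cost for a fixed offset]\label{lem:fixed}
For rational $b$, one can compute in polynomial time a nonempty independent set $S$ with
\[
\sum_{j\in J}d(j,S)^q\le\Phi(b):=\sum_{i,j}\xi_{ij}\,g(d(i,j))^q .
\]
\end{lemma}

Let $D$ be the set of positive client--facility distances. We assume $D\neq\emptyset$, as the problem is trivial otherwise.

\begin{lemma}[Choice of the offset]\label{lem:offset}
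Some $b\in D$ satisfies $\Phi(b)\le\gamma_q(\tau)\sum_{i,j}\xi_{ij}\,d(i,j)^q$.
\end{lemma}

The algorithm for Theorem~\ref{thm:matroid} solves~\eqref{lp}, picks the $b\in D$ that minimizes $\Phi$, and applies Lemma~\ref{lem:fixed}. For the DS problem, we extend $S$ to a basis $\C$. As before, $\sigma$ denotes the nearest-center map of $\C$.

\subsection{Group fairness}
We minimize $\cost_q(x)$ over the fractional assignments that satisfy~\eqref{eq:fair}. This is a linear program, and an optimal clustering is feasible for it. Hence $\cost_q(x)\le\OPT$.

\subsection{Rerouting}
We apply~\eqref{eq:reroute} with the rule $t_{\mathrm{size}}$. Mass then travels along walks $j\to p\to l\to\sigma(l)$. The first two steps are each distributed like $x$, and the third like $\sigma$.

\begin{lemma}[Cost of rerouting]\label{lem:cost}
Under $t_{\mathrm{size}}$, we have $\cost_q(x')^{1/q}\le2\cost_q(x)^{1/q}+\cost_q(\sigma)^{1/q}$.
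\end{lemma}

\subsection{Final fair assignment}
By Lemma~\ref{lem:reroute}, all sizes $s_i$ are positive integers. We apply Lemma~\ref{lem:flow} with $G_i=\emptyset$. The resulting map keeps these sizes, costs no more than $x'$, and has violation less than $1$. This gives Theorem~\ref{thm:reduction}.

\section{Conclusion}
A clustering can be made group fair up to rounding without changing its centers or the sizes of its nearest-center clusters. Together with a better rounding of the matroid LP, this gives the factors $8.437$ and $74.17$ for doubly constrained fair $k$-median and $k$-means. For $k$-center, the gap between the lower bound $3$ and the factor $4$ remains open, as does violation below $1$ at factor $4$ in general. We also do not know whether constant factors are possible with no violation.

\appendix
\section{Omitted proofs from Section~\ref{sec:center}}\label{app:center}

\begin{proof}[Proof of Lemma~\ref{lem:ds}]
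A diverse set satisfies both conditions, and the family is closed under taking subsets. Since a diverse set exists, the family is nonempty and $L_h\le\min\{U_h,|P_h|\}$ for all $h$.

Let $I,I'$ be members with $|I|<|I'|$, and let $c_h,c'_h$ be their color counts. Call $h$ \emph{available} if $c_h<c'_h$. An available color exists, and adding a point of $I'\setminus I$ of such a color to $I$ respects $U_h$. If some available $h$ has $c_h<L_h$, this addition leaves $\sum_h\max\{L_h,c_h\}$ unchanged, and we are done. Otherwise
\[
\max\{L_h,c'_h\}-\max\{L_h,c_h\}\ge c'_h-c_h\qquad\text{for all }h.
\]
Indeed, equality holds for available colors, and for the others we use that $c\mapsto\max\{L_h,c\}$ is $1$-Lipschitz. Summing gives $\sum_h\max\{L_h,c_h\}\le k-1$, so any available color can be added. This proves the exchange axiom.

If an independent set has $c_h<L_h$, then a further point of $P_h$ can be added. So a basis has $c_h\ge L_h$ for all $h$, and it is diverse.
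\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
By~\eqref{eq:marg}, we have $\sum_ix'_{ij}=\sum_{p,l}\omega(j,p,l)=\sum_px_{pj}=1$. Row $i$ of $x'$ is zero for $i\notin\C$. For $i\in\C$ it is a nonnegative combination of rows of $x$, in which a row $p$ with $w_p>0$ has the coefficient $\sum_{l:\,t(p,l)=i}x_{pl}/w_p$. The inequalities~\eqref{eq:fair} are linear and homogeneous in the row, so $x'$ is fair. Again by~\eqref{eq:marg},
\[
s_i=\sum_{(p,l):\,t(p,l)=i}x_{pl}.
\]
Note also that $\omega(j,p,l)>0$ implies $d(j,p)\le\lambda$ and $d(p,l)\le\lambda$.

Under $t_{\mathrm{near}}$, every pair $(p,i)$ with $i\in\C$ is sent to $i$. Hence $s_i\ge\sum_px_{pi}=1$. If $\omega(j,p,l)>0$, the target is within $\lambda$ of $p$ when $l\in\C$, and within $R$ of $p$ otherwise. This gives the radius bound.

Under $t_{\mathrm{size}}$, we get $s_i=\sum_{l\in\sigma^{-1}(i)}\sum_px_{pl}=|\sigma^{-1}(i)|$. This is positive because $\sigma(i)=i$. If $\omega(j,p,l)>0$, then $d(j,\sigma(l))\le d(j,p)+d(p,l)+d(l,\sigma(l))\le2\lambda+R$.
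\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
Fix a center and drop its index. Write $v_h=v(\{h\})$, $n_h=n(\{h\})$, $N=n(H)$ and $\alpha_h=v_h/s$. The $\alpha_h$ sum to $1$, and $\ell_h\le\alpha_h\le u_h$ by fairness. Put
\[
e_h=n_h-v_h,\qquad E=N-s,\qquad \delta_h=n_h-\alpha_hN=e_h-\alpha_hE .
\]
The upper bound of color $h$ is exceeded by $n_h-u_hN\le\delta_h$, and its lower bound is missed by $\ell_hN-n_h\le-\delta_h$. By~\eqref{eq:round}, we have $|e_h|<1$ and $|E|<1$.

If $s$ is an integer, then $E=0$ and $|\delta_h|<1$. If some $\alpha_h$ equals $1$, then only that color occurs in the cluster and $\delta=0$. Any $G$ works in these two cases, and we exclude them from now on.

Let $f_h$ be the fractional part of $v_h$, and let $\theta\in(0,1)$ be the fractional part of $s$. Define
\begin{align*}
H^+&=\{h: f_h>0,\ f_h\le\alpha_h\theta\},& a^+&=\max_{h\in H^+}\alpha_h\theta,\\
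H^-&=\{h: f_h>0,\ 1-f_h\le\alpha_h(1-\theta)\},& a^-&=\max_{h\in H^-}\alpha_h(1-\theta),
\end{align*}
where an empty maximum is $0$.

\emph{Step 1: large deviations occur only in $H^+$ and $H^-$.}
Suppose $\delta_h\ge1$. Both $e_h$ and $-\alpha_hE$ are less than $1$, so both are positive. Thus $f_h>0$, $e_h=1-f_h$ and $E=-\theta$, which gives $\delta_h=1-f_h+\alpha_h\theta$. Therefore
\begin{equation}\label{eq:up}
\delta_h\ge1\ \Longrightarrow\ h\in H^+,\quad n_h=\lfloor v_h\rfloor+1,\quad N=\lfloor s\rfloor,\quad \delta_h<1+a^+ .
\end{equation}
In the same way, $\delta_h\le-1$ forces $e_h=-f_h<0$ and $E=1-\theta$, so $-\delta_h=f_h+\alpha_h(1-\theta)$. Therefore
\begin{equation}\label{eq:down}
\delta_h\le-1\ \Longrightarrow\ h\in H^-,\quad n_h=\lceil v_h\rceil-1,\quad N=\lceil s\rceil,\quad -\delta_h<1+a^- .
\end{equation}

\emph{Step 2: the choice $G=H^+$ ensures $\delta_h<1$ for all $h$.}
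We have $\sum_{h\in H^+}f_h\le\theta$, and hence
\[
v(H\setminus H^+)\ge\lfloor s\rfloor-\sum_{h\in H^+}\lfloor v_h\rfloor .
\]
The right side is an integer, so by~\eqref{eq:round} it is also a lower bound on $n(H\setminus H^+)$. Every color has $n_h\ge\lfloor v_h\rfloor$. If some $h\in H^+$ has $n_h=\lfloor v_h\rfloor+1$, it follows that $N\ge\lfloor s\rfloor+1$. So the conclusion of~\eqref{eq:up} cannot hold.

\emph{Step 3: the choice $G=H^-$ ensures $\delta_h>-1$ for all $h$.}
We have $\sum_{h\in H^-}(1-f_h)\le1-\theta$, and hence
\[
v(H\setminus H^-)\le\lceil s\rceil-\sum_{h\in H^-}\lceil v_h\rceil .
\]
The same integer bounds $n(H\setminus H^-)$ from above. If some $h\in H^-$ has $n_h=\lceil v_h\rceil-1$, then $N\le\lceil s\rceil-1$. So the conclusion of~\eqref{eq:down} cannot hold.

\emph{Step 4: choosing the side.}
Take $G=H^+$ if $a^+\ge a^-$, and $G=H^-$ otherwise. By Steps 1--3, $|\delta_h|<1+\min\{a^+,a^-\}$ for all $h$. The minimum is $0$ if one of the two sets is empty, so suppose that neither is. The sets are disjoint, because adding their defining inequalities for a common color gives $\alpha_h\ge1$. The two maxima are thus attained at distinct colors $h$ and $h'$, and $\alpha_h+\alpha_{h'}\le1$. Hence
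\[
a^+a^-=\alpha_h\alpha_{h'}\cdot\theta(1-\theta)\le\tfrac14\cdot\tfrac14 ,
\]
and $\min\{a^+,a^-\}\le1/4$.

\emph{The special cases.}
If all $\ell_h=0$, only upper bounds can be violated, and we take $G=H^+$. If all $u_h=1$, we take $G=H^-$. If $H=\{1,2\}$, then $E=e_1+e_2$. In that case $\delta_1=-\delta_2=\alpha_2e_1-\alpha_1e_2$, which has absolute value less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center} and Corollary~\ref{cor:center}]
Recall that $\lambda\le\OPT$, $R\le\gamma\OPT$ and $\gamma\ge1$. For~(a), reroute with $t_{\mathrm{near}}$ and round with the sets $G_i$ of Lemma~\ref{lem:guard}. By Lemmas~\ref{lem:reroute} and~\ref{lem:flow}, the radius is at most $\lambda+\max\{\lambda,R\}\le(\gamma+1)\OPT$. Lemma~\ref{lem:guard} bounds the violation.

For~(b), reroute with $t_{\mathrm{size}}$. The radius is at most $2\lambda+R\le(\gamma+2)\OPT$. The sizes are integers, so Lemma~\ref{lem:flow} gives violation less than $1$.

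In both cases $\C$ is unchanged, and center $i$ receives at least $\lfloor s_i\rfloor\ge1$ points. The work consists of at most $|P|^2$ linear programs, $O(|P|^3)$ arithmetic operations for~\eqref{eq:reroute}, and one flow computation. The corollary is the case $\gamma=3$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:sum}}\label{app:sum}
We use two classical facts about a pair of matroids on a common ground set~\cite[Chapter~41]{Schrijver}.
\begin{enumerate}
\item[(M1)] (Edmonds) A nonnegative vector $z$ with $z(X)\le\min\{\rank_1(X),\rank_2(X)\}$ for all sets $X$ is a convex combination of incidence vectors of common independent sets.
\item[(M2)] A minimum-weight common independent set of a prescribed size can be found in polynomial time, if one exists.
\end{enumerate}
Our ground set is the set of arcs, loops included. A set of arcs is independent in $\M_1$ if its heads are distinct. This is a partition matroid. A set is independent in $\M_2$ if it satisfies~(L2). This is the direct sum of two matroids. One is a partition matroid on the arcs whose tail is a ball. The other arises from $\M$ by replacing each facility with one parallel copy per outgoing arc. Every head lies in $\A$, so the linkages are exactly the common independent sets of size $|\A|$.

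\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Let $B=(j,r)$. If $A\in\A$ is not missed, then by~(L1) it is the head of an arc of $Z$ that is not a loop. The tail of this arc is either a facility in $S(Z)$ or a ball $A'$ of smaller level. In the second case $A'$ is not missed either, because it is the tail of only one arc of $Z$.

Going backwards from $B^*$, we therefore find a path $i_0,A_1,\dots,A_m=B^*$ with $i_0\in S(Z)\cap A_1$ and strictly increasing levels. Choose $i_a\in A_a\cap A_{a+1}$ for $1\le a<m$. By~\eqref{eq:leader}, we can also choose $i_m\in B^*\cap B$. Both $i_{a-1}$ and $i_a$ lie in $A_a$, so their distance is at most twice the level of $A_a$. The positive levels on the path are distinct members of $\{\hat r,\hat r/\tau,\hat r/\tau^2,\dots\}$. Hence
\[
d(j,i_0)\le d(j,i_m)+\sum_{a=1}^m d(i_a,i_{a-1})\le r+2\hat r\sum_{t\ge0}\tau^{-t}=g(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distribution}]
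For $A\in\A$ let $\pi_A=1/\max\{1,y(A)\}$, so that $\pi_A\,y(A)=\mu(A)$. A facility $i$ lies in at most one selected ball per level. Keep each selected ball $A\ni i$ independently with probability $\pi_A$. Let $W_i$ be the random path that starts at $i$ and visits the kept balls in order of increasing level. It is a path of our digraph, since all these balls contain $i$. Define
\[
z_e=\sum_{i\in F}y_i\Pr[e\in W_i]\quad\text{for arcs $e$ that are not loops},\qquad z_{(A,A)}=1-\mu(A)\quad\text{for loops}.
\]

Apart from the loop, the arcs with head $A$ carry the total value $\sum_{i\in A}y_i\pi_A=\mu(A)$. A path can leave $A$ only after entering it, so the non-loop arcs with tail $A$ carry at most $\mu(A)$. With the loop included, the arcs with head $A$ carry exactly $1$ and those with tail $A$ carry at most $1$. This also holds when $\mu(A)=1$ and there is no loop. The arcs with tail $i\in F$ carry at most $y_i$.

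Now let $X$ be any set of arcs. The value $z(X)$ is at most the number of distinct heads in $X$, which is $\rank_1(X)$. Let $X_F\subseteq F$ and $X_\A\subseteq\A$ be the sets of tails in $X$. Then
\[
z(X)\le y(X_F)+|X_\A|\le\rank_\M(X_F)+|X_\A|=\rank_2(X).
\]
By~(M1), there is a random common independent set $Z$ with $\Pr[e\in Z]=z_e$ for every arc $e$. The number of arcs of $Z$ with head $A$ is at most $1$ and has expectation $1$, so it equals $1$ with probability $1$. Thus $Z$ is a linkage. It misses $A$ with probability $1-\mu(A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Fix a client $j$. Let $r_1<\dots<r_m$ be its distinct distances to the facilities, let $B_a=(j,r_a)$, and let $\Delta_a=g(r_{a+1})^q-g(r_a)^q\ge0$. For a linkage $Z$ put
\[
\Psi_j(Z)=g(r_1)^q+\sum_{a=1}^{m-1}\Delta_a\cdot\mathbf 1[Z\text{ misses }B_a^*].
\]

We first show that $d(j,S(Z))^q\le\Psi_j(Z)$. The ball $B_m$ contains all of $F$ and so has mass $1$. By~\eqref{eq:leader}, its leader has no loop and cannot be missed. Let $a$ be the least index for which $B_a^*$ is not missed. By Lemma~\ref{lem:reach}, the set $S(Z)$ is nonempty and
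\[
d(j,S(Z))^q\le g(r_a)^q=g(r_1)^q+\Delta_1+\dots+\Delta_{a-1}\le\Psi_j(Z).
\]

Next, draw $Z$ as in Lemma~\ref{lem:distribution}. The LP constraints give $\sum_{i\in B_a}\xi_{ij}\le\mu(B_a)$. Together with~\eqref{eq:leader}, this yields
\[
\Pr[Z\text{ misses }B_a^*]=1-\mu(B_a^*)\le1-\mu(B_a)\le\sum_{i:\,d(i,j)>r_a}\xi_{ij}.
\]
Exchanging the order of summation, we obtain
\[
\mathbb E[\Psi_j(Z)]\le\sum_i\xi_{ij}\Big(g(r_1)^q+\sum_{a:\,r_a<d(i,j)}\Delta_a\Big)=\sum_i\xi_{ij}\,g(d(i,j))^q .
\]
So some linkage has $\sum_j\Psi_j(Z)\le\Phi(b)$.

The function $\sum_j\Psi_j(Z)$ is a constant plus a sum of weights over the loops in $Z$. By~(M2), we can find a linkage $Z$ that minimizes it, and we return $S(Z)$. There are at most $|F||J|$ balls. For fixed rational $\tau$, their levels, and hence all weights, are rationals of polynomial length. The running time is therefore polynomial.
\end{proof}

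\begin{proof}[Proof of Lemma~\ref{lem:offset}]
Let $b=\tau^U$, where $U$ is uniform in $[0,1)$. For fixed $r>0$ we have $\hat r=r\tau^V$, where $V=(U-\log_\tau r)\bmod 1$ is again uniform in $[0,1)$. Moreover,
\[
\mathbb E[\tau^V]=\frac{\tau-1}{\ln\tau},\qquad \mathbb E[\tau^{2V}]=\frac{\tau^2-1}{2\ln\tau}.
\]
With $c=2\tau/(\tau-1)$ we have $g(r)=r(1+c\tau^V)$, and so
\begin{align*}
\mathbb E[g(r)]&=r\Big(1+c\,\frac{\tau-1}{\ln\tau}\Big)=\gamma_1(\tau)\,r,\\
\mathbb E[g(r)^2]&=r^2\Big(1+2c\,\frac{\tau-1}{\ln\tau}+c^2\,\frac{\tau^2-1}{2\ln\tau}\Big)=\gamma_2(\tau)\,r^2 .
\end{align*}
Both identities also hold for $r=0$. The solution $\xi$ does not depend on $b$, so some real $b>0$ satisfies the claimed inequality.

Starting from this $b$, let $r_0\in D$ minimize $\hat r/r$ over $D$, and put $b'=b\,r_0/\hat r_0$. For every $r\in D$, the number $\hat r\,r_0/\hat r_0$ lies on the grid $b'\tau^{\mathbb Z}$ and between $r$ and $\hat r$. So no rounded distance increases, and $\Phi(b')\le\Phi(b)$. The grid of $b'$ contains $r_0$ and therefore equals the grid of the offset $r_0$. Thus $\Phi(r_0)=\Phi(b')$.
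\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
We evaluate $\Phi$ at the at most $|F||J|$ offsets in $D$ and apply Lemma~\ref{lem:fixed} to the best one. By Lemma~\ref{lem:offset}, the resulting independent set costs at most $\gamma_q(\tau)$ times the value of~\eqref{lp}. That value is at most the optimum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
For a function $f$ of the triple $(j,p,l)$, let $\|f\|=\big(\sum_{j,p,l}\omega(j,p,l)\,|f(j,p,l)|^q\big)^{1/q}$. By~\eqref{eq:reroute}, we have $\cost_q(x')^{1/q}=\|d(j,\sigma(l))\|$. The triangle inequality and Minkowski's inequality give
\[
\|d(j,\sigma(l))\|\le\|d(j,p)\|+\|d(p,l)\|+\|d(l,\sigma(l))\| .
\]
By the three identities in~\eqref{eq:marg}, the terms on the right equal $\cost_q(x)^{1/q}$, $\cost_q(x)^{1/q}$ and $\cost_q(\sigma)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction} and Corollary~\ref{cor:main}]
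Let $\C$ be the centers of the given DS solution. The DS optimum is at most $\OPT$, so $\cost_q(\sigma)\le\gamma\OPT$. We also have $\cost_q(x)\le\OPT$. Lemmas~\ref{lem:flow} and~\ref{lem:cost} give
\[
\cost_q(\varphi)\le\cost_q(x')\le(2+\gamma^{1/q})^q\OPT .
\]
By Lemma~\ref{lem:reroute}, the assignment $x'$ is fair and its sizes $s_i$ are positive integers. By Lemma~\ref{lem:flow}, the map $\varphi$ has the same sizes and violation less than $1$. Hence all centers of the diverse set $\C$ are active. The reduction takes one linear program, the rerouting and one minimum-cost flow, so it runs in polynomial time.

For the corollary, apply Theorem~\ref{thm:matroid} to the matroid of Lemma~\ref{lem:ds} and extend the result to a basis. For $k$-median, $\tau=2.7$ gives the factor $2+\gamma_1(\tau)=3+5.4/\ln2.7<8.437$. For $k$-means, $\tau=2.6$ gives $\gamma_2(\tau)=1+40.82/\ln2.6<43.721$, and $(2+\sqrt{43.721})^2<74.17$.
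\end{proof}

\section{Notation}
\begin{center}
\begin{tabular}{ll}
$P_h$, $H$ & points of color $h$; set of colors\\
$\ell_h,u_h$ and $L_h,U_h$ & bounds of the GF and the DS constraint\\
$\C$, $\sigma$ & diverse centers; their nearest-center map\\
$x$, $x'$, $\varphi$ & fair LP assignment; rerouted assignment; final map\\
$s_i$, $v_i(T)$, $n_i(T)$ & size in $x'$; mass of the colors $T$ in $x'$; their count under $\varphi$\\
$G_i$ & guarded colors of center $i$\\
$(\xi,y)$ & optimal solution of~\eqref{lp}\\
$\tau$, $b$, $\hat r$ & grid ratio; offset; radius $r$ rounded up to the grid\\
$\A$, $B^*$, $\mu(B)$ & selected balls; leader of $B$; mass of $B$\\
$Z$, $S(Z)$ & a linkage; its independent set of facilities
\end{tabular}
\end{center}

\end{document}
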